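\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{defn}{Definition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RCA}{\mathrm{RCA}_0}
\newcommand{\WKL}{\mathrm{WKL}_0}
\newcommand{\ACA}{\mathrm{ACA}_0}
\newcommand{\DNR}{\mathrm{DNR}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\PEA}{\mathrm{PEA}}
\newcommand{\AV}{\mathrm{AV}}

\begin{document}

\title{The Strength of Prime Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cholak and McCoy proved that effectively prime models are effectively
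atomic. We sharpen their theorem by identifying what elementary
embeddings of a model can be made to compute. We deduce that, over
$\RCA$, their implication and the uniqueness of prime models are
equivalent to each other and to a restricted form of $\Sigma^0_1$
comprehension. Over $\WKL$ both are equivalent to $\ACA$, so prime
uniqueness is provable in neither $\RCA$ nor $\WKL$. This answers both
questions of Cholak and McCoy. We also show that the sequential forms
of the two statements are equivalent to $\ACA\vee\neg\DNR$, while the
statements themselves are not equivalent to any $\Sigma^1_3$ sentence.
\end{abstract}

\maketitle

\section{Introduction}

A complete theory in a countable language has at most one prime model
up to isomorphism. In this paper we determine which axioms are needed
to prove this. The problem goes back to the work of Hirschfeldt, Shore
and Slaman \cite{HSS}, and was taken up by Cholak and McCoy \cite{CM}.

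We first recall the definitions and the known results. Theories are
complete, consistent and deductively closed, and languages are
computable. A model is countable and is identified with its elementary
diagram. It is \emph{decidable} if this diagram is computable.

\begin{defn}
A formula $\varphi(\vec x)$ consistent with $T$ is complete if, modulo
$T$, it decides every formula in the variables $\vec x$. A model
$\A\models T$ is atomic if each of its tuples satisfies a complete
formula. It is prime if it embeds elementarily into every model of $T$.
\end{defn}

The usual proof of uniqueness shows that prime models are atomic and
that atomic models of the same theory are isomorphic. By \cite{HSS},
the first step is provable in $\RCA$ and the second is equivalent to
$\ACA$. The second step becomes effective once the complete formulas
are supplied by a function.

\begin{defn}
An isolating function for $\A$ assigns to each tuple from $\A$ a
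complete formula which that tuple satisfies. As in \cite{CM}, a
decidable $\A\models T$ is effectively atomic if it has a computable
isolating function, and effectively prime if it has a computable
elementary embedding into each decidable model of $T$.
\end{defn}

\begin{thm}[Cholak and McCoy \cite{CM}]\label{CM}
Every effectively prime model is effectively atomic.
\end{thm}

In second order arithmetic, we consider the following two statements.
\begin{itemize}
\item[] $\PU$ (Prime Uniqueness): Any two prime models of a theory are
isomorphic.
\item[] $\PEA$: Every prime model has an isolating function.
\end{itemize}
The second is called ``Effectively Prime $\Rightarrow$ Effectively
Atomic'' in \cite{CM}. It is shown there that both hold in every topped
model of $\RCA$, that is, every model in which one set computes all the
others. It is also shown, using an observation of Belanger, that $\PEA$
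implies $\ACA\vee\neg\WKL$. Cholak and McCoy ask for the strength of
$\PEA$ and of $\PU$, and in particular whether $\RCA$ or $\WKL$ proves
$\PU$.

To answer these questions we need a form of Theorem~\ref{CM} that says
something about \emph{every} elementary embedding, computable or not.
It uses the following notions.

\begin{defn}\label{label}
An enumeration is a set $E$ of pairs such that for each $n$ there is at
most one $s$ with $(n,s)\in E$. We write
$W_E=\{n:\exists s\,(n,s)\in E\}$. A labelling of $W=W_E$ is a function
$\psi:W\to\N$. A total function $g:\N\to\N$ avoids $\psi$ if
$g(n)\ne\psi(n)$ for all $n\in W$.
\end{defn}

A c.e.\ set always comes with a computable enumeration. As an oracle,
or as an object of second order arithmetic, a labelling is the function
$(n,s)\mapsto\psi(n)$ on $E$. Thus a computable labelling of a c.e.\ set
$W$ is a partial computable function with domain exactly $W$, and
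labellings make sense in $\RCA$ even when $W_E$ does not exist as a set.

A function $d$ is \emph{diagonally noncomputable} (DNC) relative to $X$
if $d(e)\neq\Phi^X_e(e)$ whenever the latter converges. The principle
$\DNR$ says that such a $d$ exists for every $X$. It is provable in
$\WKL$. We make two observations, both valid in $\RCA$.

\begin{enumerate}
\item Two models of $T$ with isolating functions are isomorphic. Indeed,
equality of types of tuples is then decidable from the given data, so
the back-and-forth construction is a recursion whose steps are
terminating searches.
\item If $(\psi_k)$ is a uniformly partial $X$-computable sequence and
$d$ is DNC relative to $X$, then $d$ computes a sequence $(g_k)$ with
$g_k$ avoiding $\psi_k$. Take $g_k(n)=d(e(k,n))$, where $e(k,n)$ is an
index of the program that computes $\psi_k(n)$ on every input.
\end{enumerate}

In contrast with the second observation, we have the following.

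\begin{prop}\label{top}
If $E\le_T X$ and $W_E\not\le_T X$, then some $X$-computable labelling of
$W_E$ is avoided by no $X$-computable function.
\end{prop}

\begin{proof}
Go through the codes $u=\langle n,s\rangle$ of members of $E$ in
increasing order. If there is an unused $e\le u$ such that $\Phi^X_e(n)$
converges within $u$ steps, take the least one, put
$\psi(n)=\Phi_e^X(n)$, and declare $e$ used. Otherwise put $\psi(n)=0$.

Suppose $\Phi^X_e$ is total and avoids $\psi$. Then $e$ is never used.
Fix $u_0\ge e$ after which no smaller index becomes used. If
$(n,s)\in E$, then either $\langle n,s\rangle\le u_0$ or $\Phi^X_e(n)$
takes more than $\langle n,s\rangle$ steps. Hence $W_E\le_T X$.
\end{proof}

Here is our main result. It is proved in Section~\ref{mainsec}.

\begin{thm}\label{Main}
Let $\A$ be a decidable model of $T$. There is a c.e.\ set $W$, and for
each labelling $\psi$ of $W$ a model $\M_\psi\models T$ uniformly
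computable from $\psi$, with the following properties.
\begin{enumerate}
\item Every elementary embedding of $\A$ into $\M_\psi$ uniformly
computes a function avoiding $\psi$.
\item If $\A$ is atomic, then $W$ computes an isolating function for
$\A$, and every isolating function computes $W$.
\item If $\A$ is not atomic, then for some computable $\psi$ there is no
elementary embedding of $\A$ into $\M_\psi$.
\end{enumerate}
\end{thm}

This contains Theorem~\ref{CM}. If $\A$ is effectively prime, then it is
atomic by (3), the set $W$ is computable by (1) and
Proposition~\ref{top}, and so $\A$ is effectively atomic by (2). We also
obtain a dichotomy for arbitrary oracles.

\begin{cor}\label{dich}
For each decidable $\A\models T$ there is a uniformly decidable sequence
$(\M_k)$ of models of $T$ such that every sequence of elementary
embeddings $f_k:\A\to\M_k$ computes either an isolating function for
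$\A$ or a DNC function.
\end{cor}

The next theorem, proved in Section~\ref{circlesec}, shows that
Theorem~\ref{Main} is sharp for every $W$. There are models for which
avoiding labellings is enough to find all the embeddings, although an
isomorphism requires $W$ itself.

\begin{thm}\label{circle}
For every c.e.\ set $W$ there are a decidable theory $T$ and decidable
atomic models $\A,\B\models T$ with the following properties.
\begin{enumerate}
\item Each of $\A,\B$ has a computable elementary embedding into the
other.
\item Every isomorphism between $\A$ and $\B$ computes $W$.
\item Every $\M\models T$ uniformly computes a labelling $\psi_\M$ of $W$
such that, whenever $g$ avoids $\psi_\M$, the join $\M\oplus g$
uniformly computes elementary embeddings of $\A$ and $\B$ into $\M$.
\end{enumerate}
\end{thm}

Both theorems relativize. In Section~\ref{rmsec} we use them to answer
the questions of \cite{CM}.

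\begin{thm}\label{equiv}
The following are equivalent over $\RCA$.
\begin{enumerate}
\item $\PU$.
\item $\PEA$.
\item $\AV$: For every enumeration $E$, if each labelling of $W_E$ is
avoided by some function, then $W_E$ exists.
\end{enumerate}
\end{thm}

\begin{cor}\label{wkl}
Over $\RCA+\DNR$, and hence over $\WKL$, each of $\PU$ and $\PEA$ is
equivalent to $\ACA$. In particular, $\WKL$ does not prove $\PU$.
\end{cor}

So $\PU$ implies $\ACA\vee\neg\DNR$. Disjunctions of this kind are known
to arise in the reverse mathematics of model theory; see Belanger
\cite{Bel}. This one turns out to measure a uniform version of $\PU$.
Call $\A\models T$ \emph{sequentially prime} if for every sequence
$(\M_k)$ of models of $T$ there is a sequence of elementary embeddings
$f_k:\A\to\M_k$.

\begin{thm}\label{seq}
The following are equivalent over $\RCA$.
\begin{enumerate}
\item Any two sequentially prime models of a theory are isomorphic.
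\item Every sequentially prime model has an isolating function.
\item $\ACA\vee\neg\DNR$.
\end{enumerate}
\end{thm}

No such description of $\PU$ itself is possible. Both $\PU$ and $\AV$ are
$\Pi^1_3$ sentences, and our last theorem shows that this complexity
cannot be lowered.

\begin{thm}\label{proper}
Every $\Sigma^1_3$ sentence that holds in all $\omega$-models of
$\RCA+\PU$ also holds in some $\omega$-model of $\RCA+\neg\PU$. Hence
$\PU$ is not equivalent over $\RCA$ to any $\Sigma^1_3$ sentence, and in
particular not to any Boolean combination of $\Pi^1_2$ sentences.
\end{thm}

There is related work on the complexity of isomorphisms between
decidable copies of a prime model. For example, Goncharov \cite{Gon}
showed that every c.e.\ degree is, for some decidable prime model, the
least degree that computes isomorphisms between all decidable copies.
Goncharov and Marchuk \cite{GM} give a model whose set of complete
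formulas has degree $\mathbf 0'$ and for which the degrees that compute
such isomorphisms are exactly the PA degrees. The point of
Theorem~\ref{circle} is different: isomorphisms are hard while
embeddings into \emph{all} models of the theory are easy.

\section{Proof of Theorem~\ref{Main} and its Corollary}\label{mainsec}

We use a Henkin construction. Two ideas come from \cite{CM}. One is to
project the finite part of the diagram built so far onto a potential
image of a tuple of $\A$. The other is a terminating loop which checks
that acting for one requirement does not take an opportunity away from a
stronger one. What is new is that we run this loop on bounds for the
sizes of formulas, before any model is built. This gives a schedule of
opportunities to diagonalize that depends on $\A$ alone. The set $W$
records the schedule, and a labelling says how each opportunity is to be
spent.

\subsection{Conventions}

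Let $a_0,a_1,\ldots$ list the universe of $\A$ effectively, possibly with
repetitions. Put $\vec a_n=(a_0,\ldots,a_{n-1})$ and
$\vec x_n=(x_0,\ldots,x_{n-1})$. For $n\ge1$ fix, uniformly, a computable
bijection between $\N$ and $\N^n$, by which numbers \emph{code}
$n$-tuples.

Let $\LL$ be the language of $T$, let $C=\{c_0,c_1,\ldots\}$ be a set of
new constants, and let $\sigma_0,\sigma_1,\ldots$ list the sentences of
$\LL\cup C$. ``Consistent'' means consistent with $T$. This is
decidable: replace the new constants by variables and ask whether the
existential closure belongs to $T$.

For a consistent sentence $\eta$, the \emph{Henkin extension}
$\eta^{[s]}$ is $\eta\wedge\sigma_s$ if that is consistent, and
$\eta\wedge\neg\sigma_s$ otherwise. In the first case, if $\sigma_s$ has
the form $\exists x\,\gamma(x)$, we also conjoin $\gamma(c)$, where $c$
is the first member of $C$ not occurring in $\eta\wedge\sigma_s$. The
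result is consistent.

Let $\theta$ be a sentence and $\vec d=(c_{i_0},\ldots,c_{i_{n-1}})$ any
tuple from $C$. Take a new variable $z_i$ for each $c_i$ occurring in
$\theta$ or in $\vec d$. The \emph{projection} of $\theta$ to $\vec d$ is
the $\LL$-formula
\[
\pi(\vec x_n)=\exists\vec z\,\Bigl(\theta(\vec z)\wedge
\bigwedge_{r<n}x_r=z_{i_r}\Bigr).
\]
Then $\theta$ implies $\pi(\vec d)$. Moreover, for every $\LL$-formula
$\varphi(\vec x_n)$,
\begin{equation}\label{proj}
\theta\wedge\varphi(\vec d)\text{ is consistent}
\iff \pi\wedge\varphi\text{ is consistent},
\end{equation}
because the two existential closures are logically equivalent.

A formula has \emph{size at most $k$} if, in prefix notation, it has
length at most $k$, and its symbols from $\LL$ are among the first $k$.
Each variable and each member of $C$ counts as a single symbol,
\emph{whatever its index}. A sentence of size at most $k$ mentions at
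most $k$ constants. So there is a computable function $H$, with
$H(s,l)>l$, that has the following property.
\begin{itemize}
\item[(H)] Suppose $\theta$ has size at most $l$, the formula $\chi$ has
size at most $l+1$, and $\eta$ is consistent and equal to $\theta$ or to
$\theta\wedge\neg\chi(\vec d)$ for some $\vec d$. Then $\eta^{[s]}$ and
its projections to all tuples of length at most $s+1$ have size at most
$H(s,l)$.
\end{itemize}
For instance, if $\sigma_s$ has size $b$, one may take
$H(s,l)=3(2l+2b+6)+6(s+1)$.

Fix variables $y_0,y_1,\ldots$ different from the $x_i$. There are
finitely many $\LL$-formulas $\varphi$ of size at most $k$ with free
variables among $\vec x_n$ and bound variables among
$y_0,\ldots,y_{k-1}$. For each of them take whichever of
$\varphi,\neg\varphi$ is true of $\vec a_n$, and let
$\tau_{n,k}(\vec x_n)$ be the conjunction. By renaming bound variables
we see that $\tau_{n,k}$ implies every $\LL$-formula in $\vec x_n$ of
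size at most $k$ that is true of $\vec a_n$.

\begin{defn}
For $k\le l$, we say that $n$ splits between $k$ and $l$ if
$T\nvdash\tau_{n,k}\to\tau_{n,l}$.
\end{defn}

This relation is decidable, and it is preserved when $l$ increases.

\subsection{The schedule and the set $W$}

Let $\theta_0$ be $c_0=c_0$, and let $k_0$ bound the sizes of $\theta_0$
and of its projection to the empty tuple. Given $k_s$, put $l_0=k_s$ and
$l_{j+1}=H(s,l_j)$. Let $m_j$ be the least $n$ with $1\le n\le s$ that
splits between $k_s$ and $l_j$, or $s+1$ if there is none. Then
\[
s+1=m_0\ge m_1\ge m_2\ge\cdots\ge1,
\]
so there is a least $j\le s$ with $m_j=m_{j+1}$. For this $j$ define
\[
\nu(s)=m_j,\qquad \ell(s)=l_j,\qquad k_{s+1}=l_{j+1}=H(s,\ell(s)).
\]
Note that $k_s\le\ell(s)<k_{s+1}$. Call the stage $s$ \emph{active} if
$\nu(s)\le s$. We have two properties.
\begin{itemize}
\item[(S1)] If $s$ is active and $n=\nu(s)$, then we can find a formula
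$\chi_s(\vec x_n)$ of size at most $\ell(s)+1$, true of $\vec a_n$, such
that $\tau_{n,k_s}\wedge\neg\chi_s$ is consistent.
\item[(S2)] If $1\le n<\nu(s)$, then
$T\vdash\tau_{n,k_s}\to\tau_{n,k_{s+1}}$.
\end{itemize}
For (S1), use $\nu(s)=m_j$ and take the first conjunct of
$\tau_{n,\ell(s)}$ not implied by $\tau_{n,k_s}$ modulo $T$. For (S2),
use $\nu(s)=m_{j+1}$.

At an active stage $s$ we enumerate into $W$ the number
$w_s=\langle\nu(s),j\rangle$, where $j$ is the number of active stages
$t<s$ with $\nu(t)=\nu(s)$. That is, $W=W_E$ for
$E=\{(w_s,s):s\text{ is active}\}$.

\subsection{Construction}

Let $\psi$ be a labelling of $W$. At stage $s$ we are given $\theta_s$
and define $\theta_{s+1}$.

\medskip\noindent
Case 1: $s$ is not active. Put $\eta_s=\theta_s$.

\medskip\noindent
Case 2: $s$ is active. Let $n=\nu(s)$, let $(i_0,\ldots,i_{n-1})$ be the
$n$-tuple coded by $\psi(w_s)$, and let
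$\vec d_s=(c_{i_0},\ldots,c_{i_{n-1}})$. Put
$\eta_s=\theta_s\wedge\neg\chi_s(\vec d_s)$ if this is consistent, and
$\eta_s=\theta_s$ otherwise.

\medskip\noindent
In either case put $\theta_{s+1}=\eta_s^{[s]}$.

\medskip
Each $\theta_s$ is consistent. So the consequences of $T$ and the
$\theta_s$ form a complete consistent theory $\Gamma$ with Henkin
witnesses, and $\Gamma$ is computable from $\psi$. Let $\M_\psi$ be the
$\LL$-reduct of its Henkin model. As universe we take the set of $i$ such
that $(c_j=c_i)\notin\Gamma$ for all $j<i$. The element $i$ is named by
$c_i$.

\subsection{Verification}

By (H) and induction, $\theta_s$ and its projections to all tuples of
length at most $s$ have size at most $k_s$. This holds whatever $\psi$ is.

\begin{lem}\label{avoid}
Let $f:\A\to\M_\psi$ be elementary. For $n\geq 1$ let
$g(\langle n,j\rangle)$ be the code of $f(\vec a_n)$, and let
$g(\langle0,j\rangle)=0$. Then $g$ avoids $\psi$.
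\end{lem}

\begin{proof}
Let $s$ be active and $n=\nu(s)$. It suffices to show that the tuple named
by $\vec d_s$ does not have the type of $\vec a_n$. This is clear if
$\neg\chi_s(\vec d_s)$ was added at stage $s$.

Otherwise $\theta_s\wedge\neg\chi_s(\vec d_s)$ is inconsistent. Let $\pi$
be the projection of $\theta_s$ to $\vec d_s$. By \eqref{proj},
$T\vdash\pi\to\chi_s$. Since $n\le s$, the size of $\pi$ is at most
$k_s$. If $\pi$ were true of $\vec a_n$, then $\tau_{n,k_s}$ would imply
$\pi$, and hence $\chi_s$, contrary to (S1). So
$\A\models\neg\pi(\vec a_n)$, whereas $\pi(\vec d_s)\in\Gamma$.
\end{proof}

Let $\psi^*$ be the computable labelling
$\psi^*(\langle n,j\rangle)=j$. Consider the condition
\begin{equation}\label{cols}
\text{for every $n\ge1$ there is a $j$ with }\langle n,j\rangle\notin W.
\end{equation}

\begin{lem}\label{isolate}
If $\A$ embeds elementarily into $\M_{\psi^*}$, then \eqref{cols} holds.
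If \eqref{cols} holds, then $W$ computes an isolating function for $\A$.
\end{lem}

\begin{proof}
Let $f:\A\to\M_{\psi^*}$ be elementary and let $g$ be as in
Lemma~\ref{avoid}. If $j$ codes $f(\vec a_n)$, then
$g(\langle n,j\rangle)=j$. As $g$ avoids $\psi^*$, we get
$\langle n,j\rangle\notin W$.

Now assume \eqref{cols}. From $W$ compute, for each $m\ge1$, the least
$N(m)$ with $\langle m,N(m)\rangle\notin W$. There are exactly $N(m)$
active stages $s$ with $\nu(s)=m$. Given $n\ge1$, search for $t\ge n$
such that all $\langle m,j\rangle$ with $1\le m\le n$ and $j<N(m)$ are
enumerated before stage $t$. Then $\nu(s)>n$ for every $s\ge t$, active
or not. By (S2) and induction,
$T\vdash\tau_{n,k_t}\to\tau_{n,k_s}$ for all $s\ge t$. Since the $k_s$
are unbounded, $\tau_{n,k_t}$ is complete.

An arbitrary tuple has the form $(a_{i_0},\ldots,a_{i_{p-1}})$ with all
$i_r<n$ for some $n\geq1$. With $t$ as above, it satisfies the complete
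formula
$\exists\vec z\,(\tau_{n,k_t}(\vec z)\wedge\bigwedge_{r<p}x_r=z_{i_r})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Part (1) is Lemma~\ref{avoid}, and part (3) follows from
Lemma~\ref{isolate} with $\psi=\psi^*$. For (2), suppose $\vec a_n$
satisfies a complete formula of size at most $k_t$. Then $\tau_{n,k_s}$ is
complete for all $s\ge t$. By (S1), no number $\langle n,j\rangle$ is
enumerated at such a stage. Hence \eqref{cols} holds if $\A$ is atomic,
and Lemma~\ref{isolate} applies. An isolating function computes such a
$t$ from $n$, and so computes $W$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dich}]
For later use we give the proof relative to an oracle $X$. For
$(w,s)\in E$, let $\psi_e(w)=\Phi^X_e(e)$ if this converges within $s$
steps, and let $\psi_e(w)=0$ otherwise. Take the sequence of models
$\M_{\psi^*},\M_{\psi_0},\M_{\psi_1},\ldots$. A sequence of elementary
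embeddings of $\A$ into them gives \eqref{cols}, and computes a sequence
$(g_e)$ with $g_e$ avoiding $\psi_e$.

Suppose that for no $w$ is the function $e\mapsto g_e(w)$ DNC relative to
$X$. Given $w$, we can then find $e$ and $t$ such that $\Phi^X_e(e)$
converges to $g_e(w)$ within $t$ steps. If $(w,s)\in E$ with $s\ge t$, then
$\psi_e(w)=g_e(w)$, which is impossible. So $w\in W$ if and only if
$(w,s)\in E$ for some $s<t$. Thus $X$ and the embeddings together compute
$W$, and Lemma~\ref{isolate} applies.
\end{proof}

\section{Proof of Theorem~\ref{circle}}\label{circlesec}

Let $W=W_E$ with $E$ computable. As in \cite{HSS} and \cite{CM}, we use a
unary predicate for each $n$, and a symbol indexed by $(n,s)$ which adds
structure to that predicate if $n$ enters $W$ at stage $s$. In our theory
the $n$th predicate carries a circle, and the added structure cuts the
circle open. An embedding only has to find an arc that misses the cut. An
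isomorphism has to match the two cuts.

\subsection{Conventions}

A linear order $<$ \emph{induces} the ternary relation
\[
x<y<z\quad\text{or}\quad y<z<x\quad\text{or}\quad z<x<y.
\]
Given a ternary relation $R$ on $U$ and $p\in U$, define $\prec_p$ by
putting $p$ first and letting $x\prec_p y$ mean $R(p,x,y)$ for
$x,y\ne p$. We call $R$ a \emph{circular order} if every $\prec_p$ is a
linear order inducing $R$. This is a universal condition. We call $R$
\emph{dense} if, in addition, $U\neq\emptyset$ and every $\prec_p$ is
dense with no last element.

If a linear order $<$ induces $R$, then $R$ is a circular order, and
$\prec_p$ is obtained from $<$ by moving the initial segment
$\{x:x<p\}$ to the end. In particular, a nonempty dense linear order with
no last element induces a dense circular order, whether or not it has a
first element.

\subsection{Construction}

The language has unary symbols $U_n$, ternary symbols $R_n$, and binary
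symbols $<_{n,s}$. Let $\LL_m$ consist of those with $n,s<m$. A structure
for the whole language, or for some $\LL_m$, is \emph{admissible} if its
symbols satisfy the following universal conditions.
\begin{itemize}
\item The $U_n$ are pairwise disjoint, and $R_n$ and $<_{n,s}$ hold only
of elements of $U_n$.
\item $R_n$ is a circular order on $U_n$.
\item If $(n,s)\notin E$, then $<_{n,s}$ is empty. If $(n,s)\in E$, then
$<_{n,s}$ is a linear order on $U_n$ inducing $R_n$.
\end{itemize}

The universes of $\A$ and $\B$ are the unions of the sets
\begin{align*}
U_n^\A&=\{(n,q):q\in\Q\},\\
U_n^\B&=\{(n,q,0):q\in\Q,\ q\ge0\}\cup
\{(n,q,s):q\in\Q,\ q<0,\ (n,s)\in E\}.
\end{align*}
In both structures, order $U_n$ by the coordinate $q$. Let $R_n$ be
induced by this order. Let $<_{n,s}$ be this order if $(n,s)\in E$, and
empty otherwise. Both structures are admissible and have computable atomic
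diagrams. In both, every $R_n$ is dense, and $<_{n,s}$ is dense without
endpoints when $(n,s)\in E$.

\subsection{Verification}

\begin{lem}\label{qe}
The structures $\A$ and $\B$ are decidable and have the same theory $T$.
Every embedding between models of $T$ is elementary.
\end{lem}

\begin{proof}
An \emph{$m$-diagram} is the conjunction of all atomic and negated atomic
$\LL_m$-formulas, including equalities, true of some tuple in a finite
admissible $\LL_m$-structure. The finite set of $m$-diagrams in given
variables can be computed from $E$. Call an admissible structure
\emph{rich} if, for every $m$ and every $m$-diagram $\delta(\vec x,y)$,
each tuple satisfying the restriction of $\delta$ to $\vec x$ extends to a
tuple satisfying $\delta$.

Both $\A$ and $\B$ are rich. If $\delta$ equates $y$ with some $x_i$, the
choice of $y$ is forced. If $\delta$ makes $y$ a new element outside
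$U_0,\ldots,U_{m-1}$, take a new element of $U_m$. Otherwise $\delta$
makes $y$ a new element of some $U_n$ with $n<m$, and all it specifies is
a gap among the finitely many given elements of $U_n$. This is a gap of
$<_{n,s}$ if $(n,s)\in E$ for some $s<m$, and a gap of $R_n$ if not. In
either case the gap is nonempty.

Allow the truth values $\top,\bot$ as quantifier-free formulas. Define a
quantifier-free formula $\varphi^*$ by recursion on $\varphi$. The
operation fixes atomic formulas and commutes with connectives, and we
treat $\forall$ as $\neg\exists\neg$. Suppose $\exists y\,\varphi$ has
free variables $\vec x$, and $m$ is least such that it lies in $\LL_m$.
Then $(\exists y\,\varphi)^*$ is the disjunction of the restrictions to
$\vec x$ of those $m$-diagrams $\delta(\vec x,y)$ that make $\varphi^*$
true. In a rich structure,
\begin{equation}\label{tarski}
(\exists y\,\varphi)^*(\vec b)\text{ holds}\iff
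\varphi^*(\vec b,b')\text{ holds for some }b'.
\end{equation}
Here $\Rightarrow$ is richness, and $\Leftarrow$ holds because
admissibility passes to substructures.

By \eqref{tarski}, evaluating $\varphi^*$ in $\A$ or $\B$ gives a
computable truth assignment that satisfies Tarski's clauses. This is the
elementary diagram. For a sentence $\sigma$, the formula $\sigma^*$ is a
Boolean combination of $\top$ and $\bot$, so $\A$ and $\B$ have the same
theory $T$. Richness is expressed by a set of sentences, so every model of
$T$ is rich. By \eqref{tarski} and induction on formulas, $\varphi$ and
$\varphi^*$ agree in every model of $T$. Hence embeddings are elementary.
\end{proof}

\begin{lem}\label{iso}
There are computable elementary embeddings $\B\to\A$ and $\A\to\B$. Every
isomorphism $h:\B\to\A$ computes $W$.
\end{lem}

\begin{proof}
The embeddings are $(n,q,s)\mapsto(n,q)$ and $(n,q)\mapsto(n,r(q),0)$,
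where $r$ is a computable increasing map from $\Q$ into the positive
rationals.

Given $h$ and $n$, write $h(n,0,0)=(n,q)$ and let $b=h^{-1}(n,q-1)$. Then
$b\in U_n^\B$. If $(n,s)\in E$, then $b<_{n,s}(n,0,0)$, so the rational
coordinate of $b$ is negative. If $n\notin W$, no element of $U_n^\B$ has
a negative rational coordinate. So $b$ tells us whether $n\in W$.
\end{proof}

\begin{lem}\label{arc}
Every $\M\models T$ uniformly computes a labelling $\psi_\M$ of $W$ such
that, if $g$ avoids $\psi_\M$, then $\M\oplus g$ uniformly computes an
elementary embedding of $\A$ into $\M$.
\end{lem}

\begin{proof}
We work uniformly in $n$. The circular order $R_n^\M$ is dense, since
$R_n^\A$ is. Find $p_0\in U_n^\M$, and write $\prec$ for $\prec_{p_0}$.
Given $p_i$, search for $p_{i+1}\in U_n^\M$ that is $\prec$-above $p_i$
and $\prec$-above all members of $U_n^\M$ whose code is at most $i$. The
sequence $p_0\prec p_1\prec\cdots$ is cofinal. Each arc
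\[
J_{n,i}=\{x\in U_n^\M:p_i\prec x\prec p_{i+1}\}
\]
is nonempty and dense without endpoints under $\prec$.

Suppose $(n,s)\in E$, and let $D=\{x:x<_{n,s}p_0\}$. This set is nonempty
because $<_{n,s}$ has no first element. Since $<_{n,s}$ induces $R_n$, the
set $D$ is a final segment of $\prec$ not containing $p_0$, and the two
orders agree on $D$ and on $U_n^\M\setminus D$. By cofinality there is
exactly one $i$ with $p_i\notin D$ and $p_{i+1}\in D$. Let $\psi_\M(n)$ be
this $i$, which can be found from $\M$ and $(n,s)$. For $j\ne i$, the arc
$J_{n,j}$ is contained in $D$ or disjoint from $D$. So $\prec$ and
$<_{n,s}$ agree on it.

Now let $g$ avoid $\psi_\M$. For every $n$, embed $U_n^\A$, in its order by
$q$, into $(J_{n,g(n)},\prec)$, choosing images one at a time. The union of
these maps preserves each $U_n$. It preserves each $R_n$, because $\prec$
induces $R^\M_n$. It preserves $<_{n,s}$ when $(n,s)\in E$, because
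$g(n)\neq\psi_\M(n)$. The remaining relations are empty on both sides. The
same reasons apply to the negations of these relations, so the union is an
embedding. It is elementary by Lemma~\ref{qe}.
\end{proof}

Composing with the embedding $\B\to\A$ gives the same conclusion for $\B$.
Classically every labelling is avoided by some function, so $\A$ and $\B$
are prime and therefore atomic. Theorem~\ref{circle} follows.
\hfill$\Box$

\section{Implications in Reverse Mathematics}\label{rmsec}

\subsection{The equivalences}

We refer to \cite{Sim} for the subsystems of second order arithmetic, and
to \cite[Section II.8]{Sim} for Henkin models and the soundness theorem in
$\RCA$.

Lemmas~\ref{avoid}--\ref{arc} and the proof of Corollary~\ref{dich} go
through in $\RCA$, for an arbitrary model $\A$ in Section~\ref{mainsec}
and an arbitrary enumeration $E$ in Section~\ref{circlesec}. Here ``$Y$
computes $Z$'' is read as ``if $Y$ exists, so does $Z$''. We list what is
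used. The schedule, the sequence $(\theta_s)$ and the map
$\varphi\mapsto\varphi^*$ are defined by primitive recursion from the given
sets. So are the points $p_i$ and the embeddings of Lemma~\ref{arc}, using
searches that terminate by the axioms of $T$. The inductions concern the
consistency and size bounds for $\theta_s$, the implications
$\tau_{n,k_t}\to\tau_{n,k_s}$, the correctness of finite partial
embeddings, and the agreement of $\varphi$ with $\varphi^*$ in a given
elementary diagram. Each of these statements is at most $\Pi^0_1$. The
stage $t$ in Lemma~\ref{isolate} exists by $\Sigma^0_1$ bounding. Finally,
the constructions are uniform, so they apply to sequences of labellings and
of models.

\begin{proof}[Proof of Theorem~\ref{equiv}]
Assume $\AV$, let $\A$ be prime, and let $W$ be as in
Section~\ref{mainsec}. For every labelling $\psi$ of $W$, the model
$\M_\psi$ exists and $\A$ embeds elementarily into it. By
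Lemma~\ref{avoid}, some function avoids $\psi$. So $W$ exists, and
Lemma~\ref{isolate} gives an isolating function. Thus $\AV$ implies
$\PEA$.

That $\PEA$ implies $\PU$ is the first observation following
Definition~\ref{label}.

Assume $\PU$, and let $E$ be an enumeration such that every labelling of
$W_E$ is avoided. The models $\A$ and $\B$ built from $E$ in
Section~\ref{circlesec} are prime by Lemmas~\ref{iso} and~\ref{arc}. So
they are isomorphic, and $W_E$ exists by Lemma~\ref{iso}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{wkl}]
Under $\DNR$ every labelling is avoided, by the second observation
following Definition~\ref{label}. So $\AV$ says that $W_E$ exists for every
$E$. This is $\Sigma^0_1$ comprehension, which is equivalent to $\ACA$
\cite[Lemma III.1.3]{Sim}. Finally, $\WKL$ does not prove $\ACA$
\cite[Section VIII.2]{Sim}.
\end{proof}

More concretely, take $W=\emptyset'$ in Theorem~\ref{circle}. We get a
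single pair of decidable models which are prime in every Scott set, and
isomorphic in no Scott set that omits $\emptyset'$.

\begin{proof}[Proof of Theorem~\ref{seq}]
Assume (3). If $\ACA$ holds, then so does $\AV$, and (2) follows from
Theorem~\ref{equiv}. Otherwise fix $X$ relative to which there is no DNC
function. The proof of Corollary~\ref{dich}, with this $X$, gives an
isolating function for any sequentially prime model. So (3) implies (2).
The back-and-forth argument shows that (2) implies (1).

Assume (1) and $\DNR$. Let $E$ be any enumeration, and let $\A,\B,T$ be as
in Section~\ref{circlesec}. Given a sequence $(\M_k)$ of models of $T$, the
second observation gives a sequence $(g_k)$ with $g_k$ avoiding
$\psi_{\M_k}$. By Lemmas~\ref{iso} and~\ref{arc}, both $\A$ and $\B$ are
sequentially prime. So they are isomorphic and $W_E$ exists. Hence $\ACA$
holds.
\end{proof}

\subsection{Proof of Theorem~\ref{proper}}

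We now work in ordinary mathematics and identify $\omega$-models of $\RCA$
with Turing ideals. By Theorem~\ref{equiv}, we may replace $\PU$ by $\AV$.

\begin{defn}
A class $\D$ of oracles is generically closed if it is closed downward
under $\le_T$ and, for each $Y\in\D$, we have $Y\oplus G\in\D$ for comeager
many $G\in\omega^\omega$.
\end{defn}

The intersection of two such classes is another. The next lemma will be
used to make $\AV$ true, and the one after it to make $\AV$ false.

\begin{lem}\label{keep}
For any labelling $\psi$, the class $\D_\psi$ of oracles that compute no
function avoiding $\psi$ is generically closed.
\end{lem}

\begin{proof}
Suppose $Y\oplus G\notin\D_\psi$ for nonmeager many $G$. Then there are a
functional $\Phi$ and a string $\sigma$ such that the $G$ for which
$\Phi^{Y\oplus G}$ is total and avoids $\psi$ are dense above $\sigma$.
Given $n$, search for $\rho\supseteq\sigma$ such that
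$\Phi^{Y\oplus\rho}(n)$ converges, and output its value. By density the
search ends, and the resulting function avoids $\psi$. So
$Y\notin\D_\psi$.
\end{proof}

\begin{lem}\label{break}
Let $\D$ be generically closed and $X\in\D$. There are an enumeration $E$
and a generically closed class $\D'\subseteq\D$ such that
\begin{enumerate}
\item $X\oplus E\in\D'$ and $W_E\notin\D'$;
\item if $E\le_T Y\in\D'$ and $\psi$ is a $Y$-computable labelling of $W_E$,
then $Y\oplus g\in\D'$ for some $g$ avoiding $\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
We use a relativized form of Trakhtenbrot's autoreducibility \cite{Tr}. A
functional $\Phi$ is a \emph{$Y$-autoreduction} of $W$ if
$\Phi^{Y\oplus(W\setminus\{n\})}(n)=W(n)$ for all $n$. If there is one, $W$
is \emph{$Y$-autoreducible}. This is certainly so when $W\le_T Y$.

\medskip\noindent
\emph{Step 1: the enumeration.} This step is a simple retagging argument in
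the style of Steel \cite{St}. For $G\in\omega^\omega$ let
$E_G=\{(n,s):G(n)=s+1\}$, and let $W_G=\{n:G(n)>0\}$ be the set it
enumerates. We claim that, for each $\Phi$, the set $S$ of $G$ such that
$\Phi$ is an $(X\oplus E_G)$-autoreduction of $W_G$ is nowhere dense.

Let $\sigma$ be a string and $n=|\sigma|$. If no member of $S$ extends
$\sigma^\frown0$, we are done. Otherwise take such a member $G$. Then
$\Phi^{X\oplus E_G\oplus(W_G\setminus\{n\})}(n)=0$. Choose $s$ such that
this computation does not ask whether $(n,s)\in E_G$, and obtain $G'$ from
$G$ by setting $G'(n)=s+1$. The computation for $G'$ is the same, but
$n\in W_{G'}$. This error depends only on a finite initial segment of $G'$,
which proves the claim.

So we can fix $G$ such that $X\oplus G\in\D$ and $W=W_G$ is not
$(X\oplus E)$-autoreducible, where $E=E_G$. Put
\[
\D'=\{Y: Y\oplus W\in\D\text{ and $W$ is not $Y$-autoreducible}\}.
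\]
This class is closed downward, is contained in $\D$, and satisfies (1).

\medskip\noindent
\emph{Step 2: $\D'$ is generically closed.} Let $Y\in\D'$. For comeager many
$F\in\omega^\omega$ we have $Y\oplus F\oplus W\in\D$. Suppose the $F$ for
which some fixed $\Phi$ is a $(Y\oplus F)$-autoreduction of $W$ are dense
above $\sigma$. Given $n$, search for $\rho\supseteq\sigma$ such that
$\Phi^{Y\oplus\rho\oplus(W\setminus\{n\})}(n)$ converges, and output its
value. This is a $Y$-autoreduction of $W$, a contradiction. Hence
$Y\oplus F\in\D'$ for comeager many $F$.

\medskip\noindent
\emph{Step 3: property (2).} Let $Y$ and $\psi$ be as in (2), and let
$V\subseteq\omega^\omega$ be the closed set of functions avoiding $\psi$.
Skipping the value $\psi(n)$ in each coordinate $n\in W$ gives a
$(Y\oplus W)$-computable homeomorphism of $\omega^\omega$ onto $V$. So
$Y\oplus g\oplus W\in\D$ for comeager many $g$ in $V$. By the Baire category
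theorem it now suffices to show that, for each $\Phi$, the set of $g\in V$
for which $\Phi$ is a $(Y\oplus g)$-autoreduction of $W$ is nowhere dense in
$V$.

Suppose instead that this set is dense in $V$ above $\sigma$, where $\sigma$
is an initial segment of a member of $V$. We describe a $Y$-autoreduction of
$W$. The values for $n<|\sigma|$ are stored in a table. For $n\ge|\sigma|$,
call a string $\rho\supseteq\sigma$ of length greater than $n$ a
\emph{witness} if
\[
\Phi^{Y\oplus\rho\oplus(W\setminus\{n\})}(n)=0
\quad\text{and}\quad
\rho(m)\neq\psi(m)\text{ for all $m<|\rho|$ in }W\setminus\{n\}.
\]
The witnesses can be enumerated from $Y\oplus(W\setminus\{n\})$. Search
simultaneously for an $s$ with $(n,s)\in E$, and for two witnesses that
differ at $n$. Output $1$ if the former is found first, and $0$ if the latter
is.

If $n\notin W$, then $V$ places no restriction on coordinate $n$. So density
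provides two witnesses that differ at $n$, and the output is $0$. Now let
$n\in W$, and suppose there are two witnesses that differ at $n$. One of
them, say $\rho$, has $\rho(n)\ne\psi(n)$, and so is an initial segment of a
member of $V$. By density, $\rho$ extends to a $g$ for which $\Phi$ is a
$(Y\oplus g)$-autoreduction of $W$. This gives $W(n)=0$, which is false. So
there is no such pair, and the output is $1$. Thus $W$ is $Y$-autoreducible,
contrary to $Y\in\D'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{proper}]
Let $\Theta$ be $\exists P\,\forall Y\,\exists Z\,\varphi(P,Y,Z)$, with
$\varphi$ arithmetical, and suppose $\Theta$ holds in all Turing ideals that
satisfy $\AV$.

A \emph{condition} is a pair $(X,\D)$ with $\D$ generically closed and
$X\in\D$. A condition $(X_1,\D_1)$ \emph{extends} $(X,\D)$ if $X\le_T X_1$
and $\D_1\subseteq\D$. For $P\le_T X$, say that $(X,\D)$ \emph{refutes} $P$
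if there is $Y\le_T X$ such that $\varphi(P,Y,Z)$ fails for every $Z$ with
$X\oplus Z\in\D$.

We claim that there are a condition $(X,\D)$ and a set $P\le_T X$ such that
no extension of $(X,\D)$ refutes $P$. Suppose not. Starting from $\emptyset$
and the class of all oracles, build a sequence of conditions $(X_i,\D_i)$,
each extending the last. Let $\I$ be the ideal generated by the $X_i$, and
note that $\I\subseteq\D_i$ for all $i$. Each $X_i$ computes only countably
many sets, so by bookkeeping we can carry out all of the following tasks.
\begin{itemize}
\item For each $P\in\I$, at some step with $P\le_T X_i$, pass to an extension
that refutes $P$.
\item For each enumeration $E\in\I$, at some step with $E\le_T X_i$, ask
whether $W_E\le_T X_i$. If not, Proposition~\ref{top} gives an
$X_i$-computable labelling $\psi$ of $W_E$ with $X_i\in\D_\psi$. Pass to
$(X_i,\D_i\cap\D_\psi)$, which is a condition by Lemma~\ref{keep}.
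\end{itemize}
The tasks of the first kind make $\Theta$ false in $\I$, and those of the
second kind make $\AV$ true in $\I$. This contradiction proves the claim.

Fix $(X,\D)$ and $P$ as in the claim, and take $E$ and $\D'$ from
Lemma~\ref{break}. We build a new sequence
$X\oplus E=X_0\le_T X_1\le_T\cdots$ inside $\D'$. Each $(X_i,\D')$ extends
$(X,\D)$, and so does not refute $P$. Hence for any $Y\le_T X_i$ we may take
$X_{i+1}=X_i\oplus Z\in\D'$ with $\varphi(P,Y,Z)$. Alternatively, for any
$X_i$-computable labelling $\psi$ of $W_E$, we may take
$X_{i+1}=X_i\oplus g\in\D'$ with $g$ avoiding $\psi$. By bookkeeping we treat
every $Y$ and every $\psi$ in the ideal $\mathcal J$ generated by the $X_i$.

Then $\mathcal J$ satisfies $\Theta$, with witness $P$. It contains $E$, and
each labelling of $W_E$ in $\mathcal J$ is avoided by a function in
$\mathcal J$. But $W_E\notin\mathcal J$, since $\mathcal J\subseteq\D'$. So
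$\AV$ fails in $\mathcal J$.
\end{proof}

It follows that neither the necessary nor the sufficient conditions mentioned
in the introduction are exact.

\begin{cor}
There is an $\omega$-model of $\RCA+\neg\DNR$, hence of $\neg\WKL$, in which
$\PU$ and $\PEA$ fail and some prime model is not sequentially prime. There
is also an $\omega$-model of $\RCA+\PU+\neg\ACA$ that is not topped.
\end{cor}

\begin{proof}
By Corollary~\ref{wkl}, Theorem~\ref{proper} applies to
$\ACA\vee\neg\DNR$. In the resulting model $\PU$ fails, so $\ACA$ fails, and
therefore $\DNR$ fails. By Theorem~\ref{equiv} some prime model there has no
isolating function, and by Theorem~\ref{seq} it is not sequentially prime.

The sentence ``$\ACA$ holds or some set computes all sets'' is $\Sigma^1_3$.
By Proposition~\ref{top} and Theorem~\ref{equiv}, it holds in no
$\omega$-model of $\RCA+\neg\PU$. By Theorem~\ref{proper}, it fails in some
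$\omega$-model of $\RCA+\PU$.
\end{proof}

The theories of Section~\ref{circlesec} are unstable, and the proof of
Lemma~\ref{arc} depends on their orderings. This leaves a natural restricted
problem.

\begin{question}
Does $\RCA$ prove Prime Uniqueness for stable theories?
\end{question}

\end{document}
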